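\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{The Trees of Given Order with the Largest Mean Subtree Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies Jamison's problem of finding the trees of order $n$ with the largest mean subtree order. We construct an explicit caterpillar and prove that it is the unique extremal tree for all $n$ outside a set of density zero. For every sufficiently large $n$, we determine the extremal trees up to near-ties in rounding, and show that the best choice can be computed exactly in time polynomial in $\log n$. The maximum, previously known up to an additive constant, is found with error $O(\log n/n)$. We also prove, for all $n\ge5$, that a block graph with the largest mean order of connected induced subgraphs is a tree. With the recently announced proof of Jamison's caterpillar conjecture, this settles a conjecture of Balodis, Kroeker, Mol and Oellermann.
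\end{abstract}

\section{Introduction}

Graphs are finite and simple, $|G|$ is the order of $G$, and $\log$ has base $2$. A \emph{subtree} of a tree $T$ is a nonempty connected subgraph, identified with its vertex set. We write $\varphi(T)$ for the number of subtrees and $\mu(T)$ for their mean order. Let $M_n$ be the maximum of $\mu(T)$ over trees of order $n$, and call the trees attaining it \emph{optimal}. A \emph{caterpillar} is a tree whose non-leaf vertices form a path, its \emph{spine}. It is a \emph{double broom} if all leaves are attached to the two ends of the spine.

The mean subtree order was introduced by Jamison \cite{Jam} in 1983. He proved that the path minimizes it, and raised several questions, most of which were answered in \cite{VW,Has,WW}. The maximum has proved harder. Jamison conjectured that optimal trees are caterpillars. Mol and Oellermann \cite{MO} found the optimal trees for $n\le24$ by computer, and proved that optimal trees have $O(\log n)$ leaves. Cambie, Wagner and Wang \cite{CWW} showed that $M_n=n-2\log n+O(1)$ and that the diameter of an optimal tree is close to $n$. They also improved on double brooms by placing additional leaves along the spine, and our construction refines this idea.

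Recently, a proof of the caterpillar conjecture for all $n$, with a Lean formalization, was announced in \cite{Jiang}. That statement does not say which caterpillar is optimal or how large its mean is. So the underlying extremal question remains.

\begin{problem}\label{problem}
Determine $M_n$ and the optimal trees of order $n$.
\end{problem}

We solve this problem for sufficiently large $n$ in Theorems~\ref{value} and \ref{structure} and Corollary~\ref{algorithm}. We do not compute the threshold for $n$. The method comes from Zhang, Zhang, Gray and Wang \cite{ZZGW}, who used exchange lemmas of Kirk and Wang \cite{KW} to maximize $\varphi$ for a given degree sequence. They move branches between the vertices of a path, express the change through rooted subtree counts, and read off the extremal tree from the resulting inequalities. We apply this to the sum of $|S|-M_n$ over all subtrees $S$. Its terms have both signs, which makes the effect of a single move hard to predict. We therefore first average two moves so that the terms of unknown sign cancel. Moving single leaves along the spine then locates each of them. Along the way we get a short proof of the caterpillar property for large $n$, so our main theorems do not depend on \cite{Jiang}.

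Section 2 gives the construction and the main theorems. Section 3 contains the exchange lemmas and the estimates, and Section 4 proves the theorems. Section 5 draws consequences and treats the block graph conjecture of \cite{BKMO}.

\section{Preliminaries}

Given positive integers $K<n-1$, put
\[
L=n-K,\qquad N=n-\frac K2,\qquad \lambda=n^22^{-K/2},
\]
and for $k\in\mathbb Z$ put
\[
q_k=2^{2k-K-1},\qquad x_k=\frac{q_k}{1+q_k},\qquad c_k=\sqrt{x_k(1-x_k)/2}.
\]
Define step functions on $(0,1)$ by $a(y)=2^{K/2-k}$ and $b(y)=2^{k-K/2}$ for $x_k\le y<x_{k+1}$. Then $a(y)\le\sqrt{2/y}$. Also $x_{K+1-k}=1-x_k$, so $b(y)=a(1-y)$ away from the jumps. Summing geometric series gives
\begin{equation}\label{series}
a(y)=\sum_{x_l>y}\frac{c_l}{x_l},\qquad b(y)=\sum_{x_l\le y}\frac{c_l}{1-x_l}.
\end{equation}
Let
\begin{align*}
C_K&=\int_0^1\big(y\,a(y)+(1-y)b(y)\big)\,dy=\frac12\sum_{l\in\mathbb Z}c_l,\\
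w(x)&=(1-2x)C_K+x\int_0^x(1-x+y)a(y)\,dy-(1-x)\int_x^1(1+x-y)b(y)\,dy .
\end{align*}
Both depend on $K$ only through its parity. The function $w$ is bounded and satisfies $w(1-x)=-w(x)$. Numerically, $C_K=0.801213\ldots$ for even $K$ and $C_K=0.801217\ldots$ for odd $K$.

Call an index $k$ \emph{middle} if $K/4<k<3K/4+1$, and for such $k$ let
\begin{equation}\label{xi}
\xi_k=x_k\Big(N-\frac32\Big)-\frac k2+1+\lambda w(x_k).
\end{equation}
Note that $\xi_{K+1-k}=L-\xi_k$. The caterpillar $T_{n,K}$ has spine $v_1\cdots v_L$ and leaves numbered $1,\dots,K$, attached as follows.
\begin{itemize}
\item Leaves with $k\le K/4$ go to $v_1$, and leaves with $k\ge3K/4+1$ go to $v_L$.
\item A middle leaf $k$ goes to $v_p$, where $p$ is the integer of $[1,L]$ nearest to $\lceil\xi_k\rceil$.
\end{itemize}
For example, $T_{24,14}$ is drawn in Figure~\ref{example}. It is the optimal tree of order $24$ found in \cite{MO}.

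\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (1,0)--(10,0);
\foreach \i in {1,...,10} \fill (\i,0) circle (2pt);
\foreach \i in {3,8} {\draw (\i,0)--(\i,0.9); \fill (\i,0.9) circle (2pt);
  \node[below] at (\i,0) {$v_{\i}$};}
\foreach \t in {90,126,162,198,234,270} {
  \draw (1,0)--++(\t:0.9); \fill (1,0)++(\t:0.9) circle (2pt);
  \draw (10,0)--++(\t+180:0.9); \fill (10,0)++(\t+180:0.9) circle (2pt);}
\end{tikzpicture}
\caption{The tree $T_{24,14}$}\label{example}
\end{figure}

Finally, let $\kappa=\kappa(n)$ be the least positive integer $K$ that minimizes
\[
\Lambda_n(K)=\frac K2+C_K\,n^22^{-K/2}=2\log n+C_K\lambda-\log\lambda .
\]
The last expression shows that $\kappa=4\log n+O(1)$. For large $n$ put $T_n^*=T_{n,\kappa}$.

We use two published results. Write $D_n=n-M_n$.

\begin{proposition}[Jamison \cite{Jam}]\label{local}
For any vertex $v$ of a tree $T$, the mean order of the subtrees containing $v$ is at least $\mu(T)$ and at least $(|T|+1)/2$.
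\end{proposition}

\begin{proposition}[Cambie, Wagner and Wang \cite{CWW}]\label{known}
$D_n=2\log n+O(1)$.
\end{proposition}

Our main results are the next two theorems.

\begin{theorem}\label{value}
$\displaystyle M_n=n-\min_K\Big(\frac K2+C_K\,n^22^{-K/2}\Big)+O\Big(\frac{\log n}{n}\Big)$.
\end{theorem}

\begin{theorem}\label{structure}
{\rm (i)} Let $n$ be sufficiently large, and let $T$ be an optimal tree of order $n$ with $K$ leaves. Then $|K-\kappa(n)|\le1$, and $T$ is given by the rule defining $T_{n,K}$ after each $\xi_k$ is changed by less than $n^{-1/3}$.

{\rm (ii)} For all but $O(X^{2/3}\log X)$ integers $n\le X$, the tree $T_n^*$ is the unique optimal tree of order $n$, up to isomorphism.
\end{theorem}

\section{Some Observations}

In asymptotic statements $n$ is large and all implied constants are absolute.

Let $T$ be rooted at $z$, and let $T(u)$ consist of $u$ and its descendants. Let $f_u$ be the number of subtrees of $T(u)$ containing $u$, and let $m_u$ be their mean order. These subtrees and the empty set are the \emph{traces} of $T(u)$. There are $F_u=f_u+1$ traces. Let $d_u$ be the mean number of vertices of $T(u)$ that a trace omits, and put $e_u=m_u/F_u$. With $v$ running over the children of $u$,
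\begin{equation}\label{rec}
f_u=\prod_vF_v,\qquad |T(u)|-m_u=\sum_vd_v,\qquad d_u=e_u+\sum_vd_v .
\end{equation}
Let $I$ be the set of non-leaf vertices other than $z$, and put $E=\sum_{u\in I}e_u$.

\begin{lemma}\label{basic}
Suppose that $T$ has order $n$ and $K$ leaves, and that $z$ is not a leaf. Then
\[
n-m_z=K/2+E,\qquad 2^K\le f_z\le2^{K+4E/3}.
\]
Every non-leaf vertex lies in at least $2^{-4E/3}f_z$ subtrees.
\end{lemma}

\begin{proof}
A leaf $u$ has $e_u=1/2$ and $F_u/f_u=2$. Iterating (\ref{rec}) gives the first equality and $f_z=2^K\prod_{u\in I}F_u/f_u$. For $u\in I$ we have $m_u\ge3/2$. Since $(1+1/f)^{f+1}\le4$ for $f\ge1$, it follows that $\log(F_u/f_u)\le2/F_u\le4e_u/3$. Finally, among the subtrees containing $z$, the proportion containing $v$ is the product of $f_u/F_u$ over the vertices $u\ne z$ of the path from $z$ to $v$.
\end{proof}

From now on an optimal tree is rooted at a centroid $z$, so each component of $T-z$ has at most $n/2$ vertices. Estimates like the following go back to \cite{CWW}. We prove the form that we need.

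\begin{lemma}\label{rough}
An optimal tree of order $n$ has
\[
E=O(1),\quad K=4\log n+O(1),\quad f_z=\Theta(n^4),\quad \varphi(T)-f_z=O(n^3).
\]
Moreover, $z$ has two children $y_1,y_2$ with $F_{y_1},F_{y_2}=\Theta(n^2)$.
\end{lemma}

\begin{proof}
Propositions~\ref{local} and \ref{known} and Lemma~\ref{basic} give
\begin{equation}\label{budget}
\tfrac12\log f_z+\tfrac13E\le\tfrac12K+E\le D_n\le2\log n+O(1).
\end{equation}
Thus $K,E=O(\log n)$ and $f_z=O(n^4)$. Suppose that $u\ne z$ and that $T(u)$ contains a descending path with $\ell\ge2$ vertices. Its $i$th vertex $v$ from the bottom has $m_v\ge(i+1)/2$ and $F_v\le F_u$. Summing over $i\ge2$ gives
\begin{equation}\label{path}
E\ge\ell^2/(4F_u).
\end{equation}

Call $u\ne z$ \emph{heavy} if $|T(u)|\ge n/\log^2n$. We may take $\ell\ge|T(u)|/K$ in (\ref{path}), so a heavy vertex has $F_u\ge n^{2-o(1)}$. As $f_z=O(n^4)$, no three heavy vertices have pairwise disjoint branches $T(u)$. Hence the heavy vertices are covered by two descending paths in $T-z$. The other vertices of $T-z$ lie in at most $K$ branches of order less than $n/\log^2n$, so there are $o(n)$ of them. Since $z$ is a centroid, the two paths lie in the branches of different children $y_1,y_2$, and each has $n/2-o(n)$ vertices.

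Now (\ref{path}) gives $F_{y_i}=\Omega(n^2/E)$, and $f_z\ge F_{y_1}F_{y_2}$. Substitution in (\ref{budget}) gives $E/3-\log E\le O(1)$, so $E=O(1)$. Therefore $F_{y_i}=\Theta(n^2)$ and $f_z=\Theta(n^4)$, and Lemma~\ref{basic} gives $K=4\log n+O(1)$.

It follows that $m_z-\mu(T)=D_n-K/2-E=O(1)$. If a proportion $\rho$ of the subtrees avoid $z$, then $\mu(T)\le(1-\rho)m_z+\rho n/2$. Hence $\rho=O(1/n)$.
\end{proof}

\begin{lemma}\label{step}
$D_{n+1}\le D_n+O(1/n)$.
\end{lemma}

\begin{proof}
Subdivide the edge $zy_1$ of an optimal tree $T$ of order $n$, obtaining $T^+$. Each subtree of $T$ containing both $z$ and $y_1$ gains one vertex. The other subtrees of $T$ are unchanged, and there are $O(n^3)$ of them by Lemma~\ref{rough}. In addition, $T^+$ has $1+f_{y_1}+f_z/F_{y_1}=O(n^2)$ new subtrees. So the sum of $|S|-M_n-1$ over the subtrees of $T^+$ is at least $-O(n^3)$. Since $\varphi(T^+)=\Omega(n^4)$, we get $\mu(T^+)\ge M_n+1-O(1/n)$.
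\end{proof}

A \emph{twig} is a vertex $u\in I$ whose children are all leaves. Let $u$ be a twig with $j$ children and with parent $v$. Form $T'$ by moving these $j$ leaves from $u$ to $v$, and let $T''=T'-u$. For a real number $D$ and a tree $G$, put
\[
\Delta(G)=\sum_{S}\big(|G|-|S|-D\big)=\varphi(G)\big(|G|-\mu(G)-D\big),
\]
where $S$ runs over the subtrees of $G$.

\begin{lemma}\label{exchange}
Let $r$ be the number of subtrees of $R=T-T(u)$ containing $v$. If $|T|=n$ and $D\le n-j-1$, then
\[
2^{-j}\Delta(T')+(1-2^{-j})\Delta(T'')\le\Delta(T)-\frac{rj}{2}.
\]
\end{lemma}

\begin{proof}
Let $g$ be the sum of $|R|-|S|-D$ over the subtrees $S$ of $R$ containing $v$. The subtrees containing $v$ contribute
\[
(2^j+1)g+r(j2^{j-1}+j+1),\qquad 2^{j+1}g+r(j+1)2^j,\qquad 2^jg+rj2^{j-1}
\]
to $\Delta(T)$, $\Delta(T')$ and $\Delta(T'')$, respectively. The stated average of the last two equals the first minus $rj/2$.

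A subtree of $R-v$ contributes equally to $\Delta(T)$ and $\Delta(T')$, and less to $\Delta(T'')$. The remaining subtrees of $T'$ or $T''$ are single leaves, and contribute at most $(j+1)(n-1-D)$. The remaining subtrees of $T$ lie in $T(u)$. They include $j+1$ single vertices, and none has a negative contribution.
\end{proof}

\begin{corollary}\label{caterpillar}
An optimal tree of large order $n$ is a caterpillar, and each end of its spine carries at least $\log n+\log\log n-O(1)$ leaves.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{exchange} to any twig, with $D=D_n$. This is allowed because $j+1\le n/2$. We have $\Delta(T)=0$ and $\Delta(T')\ge0$. Since $\varphi(T'')\le\varphi(T)=O(n^4)$, Lemma~\ref{step} gives
\[
\Delta(T'')\ge\varphi(T'')(D_{n-1}-D_n)\ge-O(n^3).
\]
Hence $rj=O(n^3)$. On the other hand, $r(2^j+1)$ counts the subtrees of $T$ containing $v$, so it is $\Omega(n^4)$ by Lemmas~\ref{basic} and \ref{rough}. Thus $2^j=\Omega(nj)$. This gives first $j\ge\log n-O(1)$, and then $2^j=\Omega(n\log n)$.

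Two twigs in $T(y_i)$ would force $F_{y_i}=\Omega(n^2\log^2n)$. A twig outside $T(y_1)\cup T(y_2)$ would force $f_z=\Omega(n^5\log n)$. Both contradict Lemma~\ref{rough}. Every non-leaf vertex lies on a path from $z$ to a twig, so these vertices form a path whose ends are the two twigs.
\end{proof}

Now consider any tree obtained by attaching $K$ leaves to a path $v_1\cdots v_L$, and number the leaves from left to right. For $0\le i\le L$, let $k_i$ be the number of leaves attached to $v_1,\dots,v_i$, and put
\[
t_i=i+k_i/2,\qquad a_i=2^{-k_i},\qquad b_i=2^{k_i-K}.
\]
Thus $t_0=0$, $t_L=N$ and $a_0=b_L=1$. Exactly $2^Ka_ib_j$ subtrees meet the path in $v_{i+1}\cdots v_j$, and their mean order is $t_j-t_i$. So for every real $y$,
\begin{equation}\label{sum}
\sum_S(y-|S|)=2^K\sum_{0\le i<j\le L}a_ib_j(y-t_j+t_i)+K(y-1).
\end{equation}
Put $\delta=N-\mu(T)$ and
\[
A_p=\sum_{i<p}a_i,\quad A_p'=\sum_{i<p}a_it_i,\quad B_p=\sum_{j>p}b_j,\quad B_p'=\sum_{j>p}b_j(N-t_j).
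\]
Taking $y=\mu(T)$ in (\ref{sum}) gives
\begin{equation}\label{delta}
\delta\sum_{i<j}a_ib_j=\sum_{p=1}^{L-1}\big(a_pt_pB_p+b_p(N-t_p)A_p\big)+K2^{-K}(\mu(T)-1).
\end{equation}
Reversing the spine replaces $p,k_p,t_p$ by $L-p,K-k_p,N-t_p$, and interchanges the roles of $a,A,A'$ and $b,B,B'$.

We call such a caterpillar \emph{well spaced} if $K=4\log n+O(1)$, each end carries at least $\lfloor K/4\rfloor$ leaves, and
\begin{equation}\label{spaced}
x_{k_p}N-O(1)\le t_p\le x_{k_p+1}N+O(1)\qquad(1\le p\le L-1).
\end{equation}
Write $\varepsilon=n^{-1/2}\log n$.

\begin{lemma}\label{integrals}
A well spaced caterpillar has $\delta=\lambda C_K+O(\log n/n)$. If $1\le p\le L-1$, $0\le x\le1$ and $t_p=xN+O(1)$, then, with errors $O(\varepsilon)$,
\begin{align*}
N(A_p-1)&=\lambda\int_0^xa(y)\,dy,& A_p'&=\lambda\int_0^xy\,a(y)\,dy,\\
N(B_p-1)&=\lambda\int_x^1b(y)\,dy,& B_p'&=\lambda\int_x^1(1-y)b(y)\,dy.
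\end{align*}
\end{lemma}

\begin{proof}
Let $1\le i\le L-1$. Since $t_i\ge K/8$, (\ref{spaced}) gives $t_i=O(q_{k_i+1}N)$, that is, $a_i=O(n^{-3/2}t_i^{-1/2})$. Hence $a_it_i=O(1/n)$ and $\sum_{i=1}^{L-1}a_i=O(1/n)$. The function $\tilde a(t)=2^{-K/2}a(t/N)$ is likewise $O(n^{-3/2}t^{-1/2})$.

The intervals $[t_i,t_i+1)$ are disjoint and cover $[0,N]$ apart from a set of measure $K/2+1$. By (\ref{spaced}), we have $\tilde a=a_i$ on $[t_i,t_i+1)$, with $O(1)$ exceptional indices $i$ for each value of $k_i$. So there are $O(\log n)$ exceptions in all. Therefore
\[
A_p-1=\int_0^{xN}\tilde a(t)\,dt+O\Big(\frac{\log n}{n^{3/2}}\Big),\qquad
A_p'=\int_0^{xN}t\,\tilde a(t)\,dt+O\Big(\frac{\log n}{n}\Big).
\]
This also holds for $p=L$ and $x=1$. Substitute $t=Ny$ and use $N^22^{-K/2}=\lambda+O(\log n/n)$. This gives the estimates for $A_p$ and $A_p'$, and reversal gives those for $B_p$ and $B_p'$.

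In (\ref{delta}), the quantities $A_p$, $B_p$ and $\sum_{i<j}a_ib_j$ are all $1+O(1/n)$. Hence $\delta=A_L'+B_0'+O(1/n)=\lambda C_K+O(\log n/n)$.
\end{proof}

Our second exchange moves one leaf along the spine.

\begin{lemma}\label{shift}
In an optimal caterpillar, if $p\le L-1$ and $v_p$ carries a leaf, then
\begin{equation}\label{move}
B_p(t_p-1-\delta)+B_p'\ \ge\ q_{k_p}\Big(A_p\big(N-t_p-\tfrac12-\delta\big)+A_p'\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take $y=M_n=N-\delta$ in (\ref{sum}). The terms of the double sum with $i=p$ or $j=p$ add up to
\[
2^{-k_p}\big(B_p(t_p-\delta)+B_p'\big)+2^{k_p-K}\big(A_p(N-t_p-\delta)+A_p'\big).
\]
Moving a leaf from $v_p$ to $v_{p+1}$ lowers $k_p$ by $1$ and $t_p$ by $1/2$, and changes no other $k_i$ or $t_i$. The resulting change in the double sum is $2^{-k_p}$ times the left side of (\ref{move}) minus its right side. This change is nonnegative, since (\ref{sum}) is zero before the move and nonnegative after it.
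\end{proof}

\begin{lemma}\label{optimalspaced}
An optimal tree of large order is well spaced, and each of $v_2,\dots,v_{L-1}$ carries at most one leaf.
\end{lemma}

\begin{proof}
The conditions on $K$ and on the ends follow from Lemma~\ref{rough} and Corollary~\ref{caterpillar}. For $1\le p\le L-1$, the corollary also gives $a_p,b_p=O(1/(n\log n))$ and $t_p,N-t_p\ge\frac12\log n$. Thus $A_p$, $B_p$ and $\sum_{i<j}a_ib_j$ are $1+o(1)$. Since $\delta=D_n-K/2=O(1)$, (\ref{delta}) shows that $A_p',B_p'=O(1)$.

If $v_p$ carries a leaf, (\ref{move}) now yields the left inequality in
\begin{equation}\label{crude}
(1-o(1))\,q_{k_p}\le\frac{t_p}{N-t_p}\le(1+o(1))\,q_{k_p+1}.
\end{equation}
It extends to all $1\le p\le L-1$, because between consecutive leaves $k_p$ is constant and $t_p$ increases. Reversal gives the right inequality, as $q_{K-k}=1/q_{k+1}$.

By (\ref{crude}), $a_p=O(n^{-3/2}t_p^{-1/2})$. Hence $A_p=1+O(1/n)$, and by reversal $B_p=1+O(1/n)$. So (\ref{move}) improves to $t_p+O(1)\ge q_{k_p}(N-t_p-O(1))$, which means $t_p\ge x_{k_p}N-O(1)$. Extending to all $p$ and reversing as before proves (\ref{spaced}).

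Let $v_p$ carry $m$ leaves, where $2\le p\le L-1$. Then $t_p-t_{p-1}=1+m/2$, and (\ref{crude}) at $p$ and $p-1$ gives
\[
4^{m-1}\le(1+o(1))\frac{t_p}{t_{p-1}}\cdot\frac{N-t_{p-1}}{N-t_p}\le(1+o(1))\Big(1+\frac{m+2}{\log n}\Big)^2 .
\]
The right side is bounded since $m\le K$. So $m=O(1)$, the right side is $1+o(1)$, and $m\le1$.
\end{proof}

The last two lemmas concern the construction of Section 2.

\begin{lemma}\label{construction}
Let $K=4\log n+O(1)$. If $k<k'$ are middle and $\xi_k\ge0$, then $\xi_{k'}>\min(L,\xi_k+2)$. Moreover, $T_{n,K}$ is well spaced.
\end{lemma}

\begin{proof}
By induction we may assume $k'=k+1$, and we may also assume $\xi_{k+1}\le L$. Since $\xi_l=x_lN-l/2+O(1)$ and both indices are middle, $x_kN$ and $(1-x_{k+1})N$ are at least $K/8-O(1)$. From $q_{k+1}=4q_k$ we get $x_{k+1}-x_k=3x_k(1-x_{k+1})$ and $\max(x_k,1-x_{k+1})\ge1/3$. Hence $\xi_{k+1}-\xi_k\ge K/8-O(1)>2$.

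It follows that the leaves of $T_{n,K}$ are numbered from left to right. Let $1\le p\le L-1$ and $k=k_p$. Either $k$ is middle and $\xi_k\le p$, or $k\le K/4$ and $x_kN=o(1)$. In both cases $x_kN\le t_p+O(1)$. Likewise, either $k+1$ is middle and $\xi_{k+1}>p$, or $k+1\ge3K/4+1$ and $x_{k+1}N=N-o(1)$. In both cases $t_p\le x_{k+1}N+O(1)$.
\end{proof}

\begin{lemma}\label{positive}
There is an absolute constant $c>0$ such that $w(x_k)\ge c$ whenever $x_k<1/2$.
\end{lemma}

\begin{proof}
Let $x<1/2$. Insert (\ref{series}) in the definition of $w$. The term with $x_l=s$ contributes $c_l/2$ times $W(x,s)$ if $s\le x$, and $c_l/2$ times $-W(1-x,1-s)$ if $s\ge x$, where
\[
W(x,s)=1-2x^2+xs-\frac{(1-x)^2(1+x)}{1-s}.
\]
Pairing $s$ with $1-s$ gives $w(x)=\frac14\sum_lc_l\,H\big(x,\min(x_l,1-x_l)\big)$, where
\[
H(x,s)=\begin{cases}
(1-2x)\Big(2-s-\dfrac{1+x-x^2}{1-s}\Big),& s\le x,\\[3mm]
1-7x+4x^2+\dfrac{x^2(2-x)}{s(1-s)},& x\le s\le\frac12 .
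\end{cases}
\]
Suppose that $x\le1/5$. The first expression is at least $\frac35(\frac95-\frac{29}{20})$. The second is at least its value at $s=\frac12$, which is $(1-2x)(1-5x+2x^2)\ge\frac6{125}$. So $w(x)\ge3C_K/125$.

The only remaining value is $x_k=1/3$. There $c_lH$ equals $-1/54$ at $s=1/3$ and $37/972>1/54$ at $s=1/9$, and it is positive for all smaller $s$. Hence $w(1/3)>0$.
\end{proof}

\section{Proofs of Theorems~\ref{value} and \ref{structure}}

\begin{proof}[Proof of Theorem~\ref{value}]
By Lemma~\ref{integrals}, a well spaced caterpillar $T$ with $K$ leaves has
\[
n-\mu(T)=K/2+\delta=\Lambda_n(K)+O(\log n/n).
\]
This applies to an optimal tree by Lemma~\ref{optimalspaced}, and to $T_n^*$ by Lemma~\ref{construction}. So, if an optimal tree has $K$ leaves,
\begin{equation}\label{tie}
\Lambda_n(K)-O(\log n/n)\le D_n\le\Lambda_n(\kappa)+O(\log n/n).
\end{equation}
Since $\Lambda_n(\kappa)\le\Lambda_n(K)$, the theorem follows.
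\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
(i) The second difference of $\Lambda_n$ at $K$ is $\lambda(3C_{K+1}/\sqrt2-2C_K)>0.09\lambda$. So $\Lambda_n$ is convex, and $\Lambda_n(\kappa\pm2)\ge\Lambda_n(\kappa)+\Omega(1)$. Thus (\ref{tie}) gives $|K-\kappa|\le1$.

By Lemma~\ref{optimalspaced}, the leaves that are not middle lie at the prescribed ends. Let a middle leaf $k$ be attached to $v_p$. We claim that
\begin{equation}\label{claim}
p\le L-1\quad\text{implies}\quad\xi_k\le p+O(\varepsilon).
\end{equation}

\noindent{\bf Case 1:} $k=k_p$. Put $x=x_k$. We may assume $\xi_k>p$, which gives $t_p\le xN+O(1)$. Then $t_p=xN+O(1)$ by (\ref{spaced}). Divide (\ref{move}) by $1+q_k$ and apply Lemma~\ref{integrals}. This gives
\begin{align*}
0\le{}&(1-x)\Big(t_p-1-\lambda C_K+\lambda\int_x^1(1+x-y)b(y)\,dy\Big)\\
&-x\Big(N-t_p-\frac12-\lambda C_K+\lambda\int_0^x(1-x+y)a(y)\,dy\Big)+O(\varepsilon)\\
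={}&t_p-x\Big(N-\frac32\Big)-1-\lambda w(x)+O(\varepsilon)\ =\ p-\xi_k+O(\varepsilon).
\end{align*}

\noindent{\bf Case 2:} $k<k_p$. Then $p=1$ by Lemma~\ref{optimalspaced}. By (\ref{spaced}), $x_{k_1}N\le k_1/2+O(1)$. Hence $x_{k_1}=o(1)$, so $k_1\le K/2$ and $x_k\le(\frac14+o(1))x_{k_1}$. Since $k>K/4$, we get $\xi_k\le(\frac1{16}+o(1))K-K/8<0$.

\smallskip
This proves (\ref{claim}). Applying it to the reversed spine shows that $p\ge2$ implies $\xi_k\ge p-1-O(\varepsilon)$. As $\varepsilon=o(n^{-1/3})$, part (i) follows.

\medskip
(ii) It suffices to count the exceptions with $X/2<n\le X$ and to sum over dyadic ranges. In such a range only $O(1)$ values of $K$ occur. For each of them,
\[
\Lambda_n(K)-\Lambda_n(K+1)=-\tfrac12+n^22^{-K/2}\big(C_K-C_{K+1}/\sqrt2\big)
\]
increases with $n$ in steps $\Theta(1/X)$. By (\ref{tie}) and (i), every optimal tree has exactly $\kappa(n)$ leaves, except for $O(\log X)$ values of $n$.

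Fix $K$ and a middle index $k\le K/2$, and put $\eta=2X^{-1/3}$. The number $Q=1/x_k$ is an integer, and
\[
\xi_k=n/Q+\gamma n^2+\gamma',
\]
where $\gamma,\gamma'$ do not depend on $n$. By Lemma~\ref{positive}, $\gamma=2^{-K/2}w(x_k)=\Theta(X^{-2})$. We count the $n$ for which $\xi_k$ is within $\eta$ of an integer. An increasing sequence of length at most $Y$ with steps $\Theta(\sigma)$ has $O((\sigma Y+1)(\eta/\sigma+1))$ terms within $\eta$ of an integer.

If $Q>\sqrt X$, use this with $\sigma=1/Q+1/X$ and $Y=X$. If $Q\le\sqrt X$, use it on each residue class modulo $Q$. There $n/Q$ is constant modulo $1$, so we may take $\sigma=Q/X$ and $Y=O(X/Q)$. In both cases the total is $O(\eta X+\sqrt X)=O(X^{2/3})$. Summing over $K$ and $k$, we discard $O(X^{2/3}\log X)$ values of $n$.

Consider any remaining $n$. By (i) and $\xi_{K+1-k}=L-\xi_k$, every leaf with $k\ne(K+1)/2$ is placed as in $T_n^*$, and these leaves are symmetric under reversal. If $K$ is odd, the last leaf has $\xi_{(K+1)/2}=L/2$. For odd $L$ its position is forced. For even $L$ it is attached to $v_{L/2}$ or $v_{L/2+1}$, and reversal interchanges the two trees. So every optimal tree is isomorphic to $T_n^*$.
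\end{proof}

\section{Applications of the Main Theorems}

We first make the bounded term in Proposition~\ref{known} explicit, and then deal with the orders left out of Theorem~\ref{structure}(ii).

\begin{corollary}
For all sufficiently large $n$,
\[
n-2\log n-0.616<M_n<n-2\log n-0.594 .
\]
\end{corollary}

\begin{proof}
For both parities of $K$, the convex function $C_K\lambda-\log\lambda$ has minimum $0.5941\ldots$, and it is less than $0.6159$ on $[1.5066,\,2.1307]$. As $K$ varies, $\lambda$ runs through a geometric progression of ratio $\sqrt2$, which meets this interval. Apply Theorem~\ref{value}.
\end{proof}

\begin{corollary}\label{algorithm}
For every sufficiently large $n$, the exact value of $M_n$ and the leaf positions of an optimal tree can be computed in time polynomial in $\log n$.
\end{corollary}

\begin{proof}
Only $O(1)$ values of $K$ near $4\log n$ need to be considered. For each of them, compute every $\xi_k$ to within $1/10$ and round the result to the nearest integer $p(k)$. By Theorem~\ref{structure}(i), the position of leaf $k$ is forced unless $1\le p(k)\le L-1$, in which case it is $v_{p(k)}$ or $v_{p(k)+1}$. Let $\beta_k\in\{0,1\}$ indicate the first choice. These $p(k)$ are distinct by Lemma~\ref{construction}, and the only effect of $\beta_k=1$ is to raise $k_{p(k)}$ by one.

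By (\ref{sum}), $\sum_S(|S|-y)$ is therefore a quadratic polynomial in the $\beta_k$. If $i=p(k)<j=p(l)$, the coefficient of $\beta_k\beta_l$ is
\[
2^{k_j-k_i-1}\big(y-t_j+t_i-\tfrac32\big),
\]
evaluated with all variables zero. This is positive for $y\ge n-\frac52\log n$, because $t_j-t_i\le N-\lfloor K/4\rfloor$. All coefficients can be computed in time polynomial in $\log n$, since the sequence $(k_i)$ consists of $O(\log n)$ constant runs.

A quadratic polynomial in $0$--$1$ variables with nonnegative mixed coefficients can be maximized by one minimum cut computation \cite{PR}, here on $O(\log n)$ vertices. So we can decide whether $M_n\ge y$, and if so find a tree with $\mu\ge y$. All candidate means are fractions with denominators $O(n^6)$. Hence $O(\log n)$ bisection steps on $[n-\frac52\log n,\,n]$ produce an optimal tree.
\end{proof}

A \emph{block graph} is a graph whose blocks are complete. For any graph $G$, let $\mu(G)$ be the mean order of its connected induced subgraphs. This agrees with our notation for trees. Balodis, Kroeker, Mol and Oellermann \cite[Conjecture 6.1]{BKMO} conjectured that, for $n\ge5$, every block graph of order $n$ maximizing $\mu$ is a caterpillar. They verified this for $n\le11$. The next theorem carries all our results over to block graphs.

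\begin{theorem}\label{block}
For every $n\ge5$, a block graph of order $n$ that maximizes $\mu$ is a tree.
\end{theorem}

\begin{proof}
Put $h(n)=\sqrt{7n}-11/4$. We first show that
\begin{equation}\label{explicit}
D_n\le n/2-1/10\quad(n\ge5),\qquad D_n<h(n)\quad(n\ge15).
\end{equation}
The first bound comes from the star, whose mean is $\frac{n+1}2-\frac{(n-1)^2}{2(2^{n-1}+n-1)}$. For the second, take the double broom with $k$ leaves at each end, and put $\ell=n-2k-1$ and $\theta=\ell2^{-k}$. It has $4^k$ subtrees containing both ends of the spine, of mean order $n-k$. It has $2\theta4^k$ subtrees containing exactly one end, of mean order $(n-k)/2$. There are $\binom\ell2+2k$ others, which is at most $\theta^24^k$ if $\ell(\ell+1)\ge4k$. Under this condition its mean is at least $(n-k)/(1+\theta)$, so
\[
D_n\le k+\frac{(n-k)\ell}{2^k+\ell}.
\]
The following choices satisfy the condition and prove (\ref{explicit}).
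\[
\begin{array}{c|c|c|c}
n&k&\text{upper bound for }D_n&\text{lower bound for }h(n)\\\hline
15\le n\le17&5&6.9&7.4\\
18\le n\le23&6&8.3&8.4\\
24\le n\le32&7&10&10.2\\
n\ge33&\lceil2\log n\rceil&2\log n+3/2&2\log n+2
\end{array}
\]

Next consider a rooted tree of order $t$, with the quantities $f,m,e,d$ of Section 3 at its root. The subtrees containing the root take every order from $1$ to $t$, so $m\le(f+1)/2$ and $e\le1/2$. Moreover,
\begin{equation}\label{defect}
d=t/2\ \ (t\le2),\qquad d\ge7/5\ \ (t=3),\qquad d\ge7/4\ \ (t\ge4).
\end{equation}
Indeed, the values of $d$ are $\frac32,\frac75$ for $t=3$ and $2,\frac{13}7,\frac{11}6,\frac{16}9$ for $t=4$. For $t\ge5$ use (\ref{rec}). Either some child has a branch of order at least $4$ and induction applies, or $d\ge\frac7{15}(t-1)>\frac74$.

Now let $G$ maximize $\mu$, so that $\mu(G)\ge M_n$. The mean of a disconnected graph is at most that of one of its components. In a connected block graph, the connected sets through any given vertex have mean at least the overall mean \cite{BKMO}, so attaching a leaf strictly raises the mean. Hence $G$ is connected. Also $G\ne K_n$, since $\mu(K_n)=\frac n2+\frac{n}{2(2^n-1)}<\frac n2+\frac1{10}$.

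Suppose that $G$ has a block with vertices $u_1,\dots,u_q$, where $q\ge3$. Deleting the edges of this block leaves components $G_1,\dots,G_q$, with $G_i$ rooted at $u_i$. Choose the labels so that $s=|G_1|$ is largest; then $s\ge2$. A connected set of $G_i$ that contains $u_i$ and meets a block contains the vertex of that block nearest to $u_i$. So $G_i$ has the same traces as its breadth-first spanning tree. Let $m_i,e_i,d_i$ be the root quantities of that tree.

Delete from $G$ the edges $u_iu_j$ with $2\le i<j\le q$. The result is a block graph. The connected sets that are lost are exactly the unions of traces of $G_2,\dots,G_q$ with at least two traces nonempty. Let $\nu$ be their mean order. If $i<j$ are the first two indices with nonempty traces, the conditional mean order is $m_i+m_j+\sum_{l>j}(|G_l|-d_l)$. Since $m_i=|G_i|-d_i+e_i$ and $e_i\le1/2$, we obtain
\[
n-\nu\ge s-1+\sum_{l=2}^qd_l\ge
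\begin{cases}
n/2,&s=2,\\
(7n+9)/15,&s=3,\\
s-1+\dfrac{7(n-s)}{4s}\ge h(n),&s\ge4,
\end{cases}
\]
where the second step uses (\ref{defect}) and $|G_l|\le s$. Each of these bounds is at least $n/2$ for $5\le n\le14$, and at least $h(n)$ for $n\ge15$. By (\ref{explicit}), $\nu<M_n\le\mu(G)$. So the deletion raises the mean, a contradiction.
\end{proof}

\begin{corollary}
For every $n\ge5$, the block graphs of order $n$ maximizing $\mu$ are exactly the optimal trees. In particular, Theorems~\ref{value} and \ref{structure} hold for block graphs, and the conjecture of \cite{BKMO} is equivalent, order by order, to Jamison's caterpillar conjecture.
\end{corollary}

Thus the conjecture of \cite{BKMO} holds for all large $n$ by Corollary~\ref{caterpillar}, and for $5\le n\le24$ by \cite{MO}. For the orders in between, it follows from the theorem announced in \cite{Jiang} that every optimal tree is a caterpillar. This is our only use of that theorem.

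\end{document}
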